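\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\pf}{P r o o f . }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\newcommand{\sect}[1]{\vspace{0.5cm}{\bf #1}\vspace{0.5cm}}

\begin{document}

\begin{center}
{\LARGE First-order partial differential equations\\ under minimal conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm

We show that the method of characteristics requires nothing of a solution beyond the existence of its partial derivatives. If $a$ and $b$ are locally Lipschitz and $a(x,u)\cdot\nabla u=b(x,u)$ at every point of an open subset of $\R^n$, then the closure of the graph of $u$ is a union of characteristics. Consequently the Cauchy problem has uniqueness in this class. The function $u$ may be discontinuous and locally unbounded. The closure cannot be omitted when $n=3$, and the Lipschitz condition cannot be replaced by a H\"older condition. We also treat Hamilton--Jacobi equations and symmetric hyperbolic systems. Their pointwise solutions, if differentiable separately in time and in space, are viscosity solutions and $L^2$ weak solutions respectively.

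\sect{1. Introduction.}

Let $\Omega\subseteq\R^n$ be open and let $e_1,\dots,e_n$ be the standard basis. A function $u:\Omega\to\R$ is {\it separately differentiable} if it has finite partial derivatives $\partial_1u,\dots,\partial_nu$ at every point. We write $\nabla u$ for the vector of these derivatives. Such a function is separately continuous, but it need not be continuous or locally integrable, and the chain rule may fail for it.

The problem of solving a differential equation when one assumes only that its terms make sense goes back to R.~Baire [1]. He described the continuous separately differentiable solutions of
$$
u_x+u_y=0 \eqno(1)
$$
and asked whether continuity is needed. P.~Chernoff and H.~Royden [2] gave a short proof in the continuous case and repeated the question. V.~Maslyuchenko and V.~Mykhaylyuk [3] answered it: every separately differentiable solution of (1) on $\R^2$ is a function of $x-y$. Later T.~Banakh and V.~Mykhaylyuk [4] obtained d'Alembert's formula for separately twice differentiable solutions of $u_{xx}=u_{yy}$, which settled the question left open in [3]. Some other linear first-order equations in two variables are considered in [5].

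These results concern particular equations in the plane. The classical theorem behind (1) is much more general. According to Lagrange, the graph of a smooth solution of the quasilinear equation
$$
a(x,u)\cdot\nabla u=b(x,u) \eqno(2)
$$
consists of {\it characteristics}, that is, of maximal integral curves of the system $\dot x=a(x,z)$, $\dot z=b(x,z)$ in $\Omega\times\R$. For first-order equations, Baire's problem therefore takes the following form.

\medskip
{\bf Question 1.1.} {\it Does the method of characteristics apply to all separately differentiable solutions of (2)? Are such solutions determined by their Cauchy data? What happens for fully nonlinear equations and for systems?}
\medskip

The argument of [3] relies on a planar fact: the coordinate lines through one point meet the coordinate lines through any other point. This fails for $n\ge3$. In fact the literal analogue of Lagrange's theorem fails too. In Example 4.5 we give an affine vector field $a$ without zeros in $\R^3$, and a separately smooth solution of $a\cdot\nabla u=0$ which increases strictly along an integral curve of $a$.

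Our main result, Theorem 4.2, says that Lagrange's theorem holds in every dimension for the {\it closure} of the graph, for all locally Lipschitz $a$ and $b$. We deduce it from a theorem on differential inequalities. It gives uniqueness for the Cauchy problem with arbitrary data on an arbitrary set. In the plane it gives continuity of $u$ wherever $a(x,u(x))\ne0$, and so contains the theorem of [3]. The proof makes use of the possible discontinuity of $u$. Near a suitable point where invariance fails, $u$ must have a jump. The jump keeps the coordinate lines through all nearby exceptional points away from the interior of the epigraph. But a ball carried by the flow cannot touch a point without meeting a coordinate line through that point.

Section 2 collects the category arguments, and Section 3 gives a criterion for the invariance of a closed set. Equation (2) is solved in Section 4. Sections 5 and 6 deal with Hamilton--Jacobi equations and with symmetric hyperbolic systems. For coercive Hamiltonians we again assume only the existence of the partial derivatives. For general Hamiltonians and for systems we assume that the solution is differentiable in $t$ for fixed $x$, and in the vector $x$ for fixed $t$. With one space variable this is exactly Baire's assumption; with more space variables it is stronger.

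\sect{2. Auxiliary properties of separately differentiable functions.}

We denote by $C(u)$ the set of points at which $u$ is jointly continuous. The first lemma is the classical quasicontinuity property [1, 6]. We recall its proof.

\medskip
{\bf Lemma 2.1.} {\it Let $u:\Omega\to\R$ be separately continuous.

(a) For $x\in\Omega$ and $\varepsilon>0$, every neighborhood of $x$ contains a nonempty open set on which $|u-u(x)|\le\varepsilon$.

(b) If $u$ maps a dense subset of an open set $U\subseteq\Omega$ into a closed set $F$, then $u(U)\subseteq F$.

(c) $C(u)$ is a dense $G_\delta$ subset of $\Omega$.}

\pf Both (b) and (c) follow from (a). We prove (a) by induction on $n$, the case $n=1$ being clear. We work in a small cube about $x=(x',x_n)$. By the induction hypothesis, $|u(y,x_n)-u(x)|\le\varepsilon/2$ for all $y$ in a nonempty open set $U\subseteq\R^{n-1}$. By the Baire theorem there are $k\in\mathbb N$ and a nonempty open $U'\subseteq U$ such that
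$$
|u(y,s)-u(x)|\le\varepsilon\quad\mbox{whenever } |s-x_n|<1/k
$$
for all $y$ in a dense subset of $U'$. By (b) for the functions $u(\cdot,s)$, this holds for all $y\in U'$.\fin

Let $u_*\le u\le u^*$ be the lower and upper semicontinuous envelopes of $u$. They may take infinite values. Put
$$
A(u)=\{(x,z)\in\Omega\times\R:\ z\ge u_*(x)\}.
$$
This is the closure of the epigraph of $u$ in $\Omega\times\R$. The closure of the graph of $u$ in $\Omega\times\R$ is denoted by $\Gamma(u)$.

\medskip
{\bf Lemma 2.2.} {\it Let $u:\Omega\to\R$ be separately continuous.

(a) If $(x,z)\in\Int A(u)$, then $u(x)<z$.

(b) $\Int A(u)$ is dense in $A(u)$.

(c) $\Gamma(u)=\{(x,z)\in\Omega\times\R:\ u_*(x)\le z\le u^*(x)\}$.}

\pf (a) There are $z'<z$ and an open neighborhood $U$ of $x$ with $U\times\{z'\}\subseteq A(u)$. Then $u\le z'$ on $U\cap C(u)$, and hence on $U$ by Lemma 2.1.

(b) Let $(x,z)\in A(u)$ and $\varepsilon>0$. Every neighborhood of $x$ contains a point where $u<z+\varepsilon$. By Lemma 2.1(a) it contains a nonempty open set $U$ on which $u<z+\varepsilon$. Then $U\times(z+\varepsilon,\infty)\subseteq A(u)$.

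(c) Any two points of a cube are joined in it by a broken line with edges parallel to the axes. So $u$ maps every small cube about $x$ onto an interval, and the assertion follows.\fin

{\bf Lemma 2.3.} {\it Let $u:\Omega\to\R$ be separately differentiable, $E\ne\emptyset$ be closed in $\Omega$ and $\eta>0$. Then there are $L>0$, an open set $O\subseteq\Omega$ meeting $E$, and a dense subset $D$ of $E\cap O$ such that
$$
|\nabla u(p)|\le L,\qquad |u(p+he_i)-u(p)-h\,\partial_iu(p)|\le\eta|h| \eqno(3)
$$
for all $p\in D$, $|h|\le 1/L$ and $i\le n$. The points $p+he_i$ here belong to $\Omega$.}

\pf Every $p\in E$ has these properties for some $L\in\mathbb N$. By the Baire theorem, the points which have them for a certain fixed $L$ are dense in a nonempty relatively open subset of $E$.\fin

The last lemma is needed only in Sections 5 and 6. Let $\Omega\subseteq\R\times\R^m$ be open. We say that $u:\Omega\to\R^N$ is {\it of class $\mathcal D$} if each function $u(\cdot,x)$ is differentiable and each function $u(t,\cdot)$ is Fr\'echet differentiable. No uniformity in the other variable is assumed. A {\it cylinder} is a product $J\times B$ of a bounded open interval and an open ball. The lemma is a variant of [3, Theorem 3.1].

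\medskip
{\bf Lemma 2.4.} {\it Let $u$ be of class $\mathcal D$ and $E\ne\emptyset$ be closed in $\Omega$. Then there are $L>0$ and a cylinder $O=J\times B$ meeting $E$, with $\overline O\subseteq\Omega$, such that
$$
|u(t,x)-u(t',x')|\le L(|t-t'|+|x-x'|),\qquad |u(t,y)-u(t,x)|\le L|y-x| \eqno(4)
$$
for all $(t,x),(t',x')\in E\cap O$ and $y\in B$.}

\pf The Baire theorem gives $L$, $O$ and a dense set $D\subseteq E\cap O$ such that
$$
|u(s,x)-u(t,x)|\le L|s-t|,\qquad |u(t,y)-u(t,x)|\le L|y-x|
$$
for $(t,x)\in D$, $s\in J$ and $y\in B$. Passing through the point $(t,x')$, we get the first inequality in (4) on $D$. So $u|_D$ extends to a function $g$ on $E\cap O$ which satisfies the same inequality.

Let $(t,x)\in E\cap O$ be the limit of points $(t_k,x_k)\in D$. We have $|u(t_k,y)-u(t_k,x_k)|\le L|y-x_k|$, and continuity in the first variable gives $|u(t,y)-g(t,x)|\le L|y-x|$. Taking $y=x$, we see that $g=u$ on $E\cap O$.\fin

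\sect{3. Invariant sets and exit points.}

Let $W\subseteq\R^N$ be open, $V:W\to\R^N$ be locally Lipschitz and $A$ be closed in $W$. The set $A$ is {\it forward invariant} if every solution $\gamma:[0,T]\to W$ of $\dot\gamma=V(\gamma)$ with $\gamma(0)\in A$ stays in $A$. A vector $\nu\ne0$ is a {\it normal} to $A$ at $X\in A$ if, for some constant $C$,
$$
\nu\cdot(Y-X)\le C|Y-X|^2\quad\mbox{for all } Y\in A \mbox{ near } X. \eqno(5)
$$
We call $X$ an {\it exit point} if $V(X)\cdot\nu>0$ for some normal $\nu$ at $X$.

The following theorem is due to J.-M.~Bony [7]; see also [8].

\medskip
{\bf Theorem 3.1.} {\it The set $A$ is forward invariant if and only if it has no exit points.}

\pf By (5), the integral curve from an exit point leaves $A$ at once. Conversely, suppose that there are no exit points and that $\gamma(0)\in A$. Put $d(t)=\operatorname{dist}(\gamma(t),A)$. For small $t$ this distance is attained at some $X\in A$, and $\gamma(t)-X$ is zero or a normal at $X$. Hence the upper right derivative of $d^2$ is at most
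$$
2(\gamma(t)-X)\cdot V(\gamma(t))\le 2(\gamma(t)-X)\cdot\bigl(V(\gamma(t))-V(X)\bigr)\le 2Kd(t)^2,
$$
where $K$ is a local Lipschitz constant of $V$. So $d(t)=0$ for small $t$. Since $A$ is closed, this proves invariance.\fin

The next theorem shows that the condition on normals need not be checked on a set whose coordinate crosses avoid the interior of $A$.

\medskip
{\bf Theorem 3.2.} {\it Suppose that $\Int A$ is dense in $A$. Let $S$ be a closed subset of $W$ which contains all exit points of $A$. Suppose that there is $h_0>0$ such that
$$
Y+he_i\notin\Int A\quad\mbox{for all } Y\in S,\ |h|\le h_0,\ i\le N. \eqno(6)
$$
Then $A$ has no exit points.}

\pf We show that $A$ is forward invariant. By continuous dependence on the initial point, it suffices to consider an integral curve $\gamma:[0,T]\to W$ with $\gamma(0)\in\Int A$.

Choose $r>0$ so that the closed $r$-neighborhood of $\gamma([0,T])$ lies in $W$ and the closed ball of radius $r$ about $\gamma(0)$ lies in $\Int A$. Let $K$ be a Lipschitz constant of $V$ on this neighborhood. Denote by $B_t$ the open ball with center $\gamma(t)$ and radius $re^{-Kt}$. By Gronwall's inequality, an integral curve which is in $B_t$ at time $t$ extends back to time $0$ and is in $B_s$ at each time $s\in[0,t]$. Applying Theorem 3.1 in the open set $W\setminus S$, we obtain
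$$
B_t\subseteq A\quad\mbox{provided that } B_s\cap S=\emptyset \mbox{ for all } s\le t. \eqno(7)
$$

Suppose that some closed ball $\overline{B_t}$ meets $S$, and let $\tau$ be the first such time. By (6), $S\cap\Int A=\emptyset$, so $\tau>0$. Each point of $B_\tau$ belongs to $B_t$ for some $t<\tau$. Thus (7) gives $B_\tau\subseteq A$, and hence $B_\tau\subseteq\Int A$.

Take $Y\in\overline{B_\tau}\cap S$. It differs from the center $\gamma(\tau)$ in some coordinate, say the $i$-th. Then $Y+he_i\in B_\tau$ for all small $h$ of the appropriate sign. This contradicts (6).

So none of the balls meets $S$, and $\gamma([0,T])\subseteq A$ by (7).\fin

\sect{4. The equation $a(x,u)\cdot\nabla u=b(x,u)$.}

In this section $a:\Omega\times\R\to\R^n$ and $b:\Omega\times\R\to\R$ are locally Lipschitz, unless otherwise stated. We begin with inequalities.

\medskip
{\bf Theorem 4.1.} {\it Let $u:\Omega\to\R$ be separately differentiable and
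$$
a(x,u(x))\cdot\nabla u(x)\le b(x,u(x))\quad\mbox{for every } x\in\Omega. \eqno(8)
$$
Then $A(u)$ is forward invariant for the vector field $(a,b)$.}

\pf Put $A=A(u)$ and suppose that $A$ has an exit point. For a small $\varepsilon>0$ it is also an exit point for the field $V=(a,b+\varepsilon)$. From now on, exit points refer to $V$. After shrinking $\Omega$, we can choose an open interval $I$ and $M>0$ so that $\Omega\times I$ contains an exit point and $\sum_i|a_i|\le M$ on $\Omega\times I$.

Project the exit points which lie in $\Omega\times I$ to $\Omega$, and let $E$ be the closure of this projection in $\Omega$. Apply Lemma 2.3 with $\eta=\varepsilon/M$ to get $L$, $O$ and $D$. There is an exit point $X=(q,z)\in O\times I$. Let $\nu=(\xi,\zeta)\in\R^n\times\R$ be a normal at $X$ with
$$
a(X)\cdot\xi+(b(X)+\varepsilon)\zeta>0. \eqno(9)
$$
Since $(q,z+s)\in A$ for $s\ge0$, we have $\zeta\le0$. Put
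$$
\lambda=\lim_{r\to0}\ \inf\{u(p):\ p\in D,\ |p-q|<r\}\in[-\infty,+\infty].
$$

We first show that $\lambda>z$. Choose $p_k\in D$ with $p_k\to q$ and $u(p_k)\to\lambda$. By (3) we may assume that $\nabla u(p_k)\to g\in\R^n$.

Suppose that $\lambda<z$. Then (3) gives $u_*(q+he_i)\le\lambda+(L+\eta)|h|<z$ for small $|h|$, including $h=0$. So $A$ contains a segment centered at $X$ in each of the $n+1$ coordinate directions. By (5) this forces $\nu=0$, which is impossible.

Suppose that $\lambda=z$. Then (3) gives
$$
(q+he_i,\ z+hg_i+\eta|h|)\in A
$$
for small $|h|$. Substituting these points in (5) and letting $h\to0$ from both sides, we get $|\xi_i+\zeta g_i|\le\eta|\zeta|$. Passing to the limit in (8) along $p_k$, we get $a(X)\cdot g\le b(X)$. Since $\zeta\le0$, it follows that
$$
a(X)\cdot\xi\le|\zeta|\,a(X)\cdot g+M\eta|\zeta|\le|\zeta|\,(b(X)+\varepsilon).
$$
This contradicts (9).

Thus $\lambda>z$. Choose $c>0$ and an open neighborhood $U\subseteq O$ of $q$ so that $J=(z-c,z+c)\subseteq I$ and $u\ge z+2c$ on $D\cap U$. Put
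$$
W=U\times J,\qquad S=(E\cap U)\times J,\qquad h_0=\min\Bigl\{\frac1L,\frac{c}{L+\eta}\Bigr\}.
$$
The set $S$ is closed in $W$ and contains all exit points which lie in $W$. If $p\in D\cap U$, $|h|\le h_0$ and $i\le n$, then $u(p+he_i)\ge z+c$ by (3). So Lemma 2.2(a) gives
$$
(p+he_i,\,z')\notin\Int A\quad\mbox{for all } z'\in J.
$$
Since $\Int A$ is open, the same is true for every $p\in E\cap U$. This is condition (6) for the set $A\cap W$ and the first $n$ directions. The case $h=0$ gives it for the last direction as well. By Lemma 2.2(b) and Theorem 3.2, there are no exit points in $W$. But $X\in W$, a contradiction.\fin

We can now prove the main result.

\medskip
{\bf Theorem 4.2.} {\it Let $u:\Omega\to\R$ be a separately differentiable function which satisfies (2) at every point. Then every characteristic which meets $\Gamma(u)$ is contained in $\Gamma(u)$.}

\pf Apply Theorem 4.1 with the coefficients $(a,b)$ and with $(-a,-b)$. It shows that the set $\{z\ge u_*(x)\}$ is invariant in both directions of time. The function $-u$ satisfies (2) with the coefficients $a(x,-z)$ and $-b(x,-z)$. So the set $\{z\le u^*(x)\}$ is invariant too. By Lemma 2.2(c), $\Gamma(u)$ is the intersection of these two sets.\fin

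For the linear equation $a(x)\cdot\nabla u=0$ this means that $u_*$ and $u^*$ are first integrals of $a$. In particular, the dense $G_\delta$ set $C(u)$ is a union of integral curves, and $u$ is constant on each of them.

\medskip
{\bf Corollary 4.3.} {\it Let $u$ and $w$ be separately differentiable solutions of (2) in $\Omega$ which coincide on a set $\Sigma$. Let $R$ be the projection to $\Omega$ of the union of the characteristics through the points $(x,u(x))$, $x\in\Sigma$. Then $u=w$ on $\Int R$.}

\pf By Theorem 4.2, for every $x\in R$ there is $z$ with $(x,z)\in\Gamma(u)\cap\Gamma(w)$. If $x\in C(u)\cap C(w)$, then $u(x)=z=w(x)$. Such points are dense in $\Int R$, and Lemma 2.1(b) applies to $u-w$.\fin

For example, let $a$ and $b$ be of class $C^1$, and prescribe noncharacteristic $C^1$ data on a $C^1$ hypersurface. Then every separately differentiable solution with these data coincides with the classical solution near the hypersurface.

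\medskip
{\bf Corollary 4.4.} {\it Let $u$ be a separately differentiable solution of (2), and let $a_i(q,u(q))\ne0$. If the restriction of $u$ to the hyperplane $x_i=q_i$ is continuous at $q$, then $u$ is continuous at $q$. In particular, if $n=2$ and $a$ has no zeros on the graph of $u$, then $u$ is continuous and its graph is a union of characteristics.}

\pf Suppose that $u_*(q)<u(q)$. Choose $z$ strictly between these values with $a_i(q,z)\ne0$. By Lemma 2.2(b), there are points $X_k\in\Int A(u)$ tending to $(q,z)$. For large $k$ the characteristic through $X_k$ meets the hyperplane $x_i=q_i$ at a point $(p_k,z_k)$, and $(p_k,z_k)\to(q,z)$.

The flow consists of local homeomorphisms which preserve $A(u)$, so it preserves $\Int A(u)$. Hence $u(p_k)<z_k$ by Lemma 2.2(a). In the limit $u(q)\le z$, a contradiction. The same argument for $-u$ gives $u^*(q)=u(q)$. When $n=2$ the hyperplane is a coordinate line, on which $u$ is continuous.\fin

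For $a=(1,1)$ and $b=0$ we recover [3, Theorem 4.3]. For a nonlinear example, every separately differentiable solution of Burgers' equation $u_t+uu_x=0$ on $\R^2$ is constant, since two different values would be carried by intersecting lines.

The following two examples show the limits of these results. The first one shows that for $n=3$ the graph itself need not be invariant.

\medskip
E x a m p l e 4.5 . Put $\omega=e^{2\pi i/3}$, $t=x_1+x_2+x_3$, $Z=x_1+\omega x_2+\omega^2x_3$ and
$$
a(x)=(1,1,1)+\sqrt3\,(x_3-x_2,\ x_1-x_3,\ x_2-x_1).
$$
Then $a\cdot\nabla t=3$ and $a\cdot\nabla Z=3iZ$. So $w=e^{-3it}Z^3$ is a first integral of $a$. It vanishes exactly on the integral curve $\ell=\{x_1=x_2=x_3\}$.

Take a smooth function $\chi$ with compact support in $(-\pi/6,\pi/6)$ and with $\chi=1$ on $[-\pi/12,\pi/12]$. Define a smooth function $\varphi$ on $\mathbb C\setminus\{0\}$ by
$$
\varphi(h^3e^{-3i\tau})=\chi(\tau)(\tau-h)\qquad(h\in\R\setminus\{0\},\ |\tau|<\pi/6),
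$$
and by $\varphi=0$ on the imaginary axis. In the layer $|t|<\pi/12$ put $u=\varphi(w)$ off $\ell$ and $u=t$ on $\ell$. Off $\ell$ the function $u$ is smooth and $a\cdot\nabla u=0$. If $p\in\ell$, then $w(p+he_j)=h^3e^{-3i(t(p)+h)}$, and therefore $u(p+he_j)=t(p)=u(p)$. So $\nabla u(p)=0$.

Thus $u$ is separately infinitely differentiable and satisfies $a\cdot\nabla u=0$ everywhere in the layer. Yet it increases strictly along $\ell$.

\medskip
E x a m p l e 4.6 . Let $k\ge2$, and let $g\not\equiv0$ be smooth with compact support in $(0,1)$. For $t>0$ put
$$
u(t,x)=g(x/t^k),\qquad \alpha(t,x)=\frac kt\,\min\{\max\{x,0\},\,t^k\},
$$
and for $t\le0$ put $u=\alpha=0$. The function $u$ is smooth off the origin and vanishes on both axes. It satisfies $u_t+\alpha u_x=0$ everywhere. The coefficient $\alpha$ is locally Lipschitz in $t$, uniformly in $x$, and
$$
|\alpha(t,x)-\alpha(t,y)|\le k\min\{|x-y|/t,\ t^{k-1}\}\le k|x-y|^{1-1/k}\qquad(t>0).
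$$
Every point is joined to the line $t=0$ by an integral curve of $(1,\alpha)$, and $u=0$ on this line. So Corollary 4.3 fails for H\"older coefficients of any exponent less than $1$.

\sect{5. Hamilton--Jacobi equations.}

Now let $\Omega\subseteq\R\times\R^m$ be open, and consider the fully nonlinear equation
$$
u_t+H(t,x,u,\nabla_xu)=0. \eqno(10)
$$
A continuous function $u$ is a {\it viscosity solution} [9] if, for every $\phi\in C^1$, the expression $\phi_t+H(t,x,u,\nabla_x\phi)$ is nonpositive at local maxima of $u-\phi$ and nonnegative at local minima. If $u$ is separately differentiable, then $\nabla u=\nabla\phi$ at all these points. So a pointwise solution is a viscosity solution as soon as it is continuous, and continuity is what we have to prove.

The first theorem covers the eikonal equation $u_t+|\nabla_xu|=0$ and the equation $u_t+\frac12|\nabla_xu|^2+U(x)=0$ with $U$ bounded below. It requires neither convexity nor regularity of $H$.

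\medskip
{\bf Theorem 5.1.} {\it Suppose that $H(t,x,z,p)\ge c|p|-C$ for some constants $c>0$ and $C$. Then every separately differentiable solution of (10) is continuous and is a viscosity solution.}

\pf The function $w=u-Ct$ satisfies $w_t+v\cdot\nabla_xw\le0$ for every constant vector $v$ with $|v|\le c$. Fix $(t,x)\in\Omega$ and a small $s>0$. Every point $X$ in a neighborhood of $(t,x)$ is reached from $(t-s,x)$ along a segment in $\Omega$ with direction $(1,v)$, where $|v|\le c$. By Theorem 4.1, $w_*(X)\le w(t-s,x)$. By Lemma 2.1, $w\le w(t-s,x)$ in this neighborhood, so $w^*(t,x)\le w(t-s,x)$.

Letting $s\to0$, we see that $w$ is upper semicontinuous. The function $-w(-t,-x)$ satisfies the same inequalities, so $w$ is lower semicontinuous too.\fin

Next we drop coercivity and assume the usual Lipschitz condition
$$
|H(t,x,z,p)-H(t,y,z',p')|\le C\bigl((1+|p|)|x-y|+|z-z'|+|p-p'|\bigr) \eqno(11)
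$$
with a constant $C>0$. Below, $B_r$ is the open ball of radius $r$ about the origin of $\R^m$. The following lemma combines the argument of A.~Haar [10] with the doubling of variables from [9].

\medskip
{\bf Lemma 5.2.} {\it Assume (11). Let $u$ be a separately differentiable solution of (10) whose restriction to $[0,T]\times\overline{B_r}\subseteq\Omega$ is continuous, where $r\le1/2$. Let $\varepsilon>0$, $M\ge1$ and
$$
|u(0,x)-u(0,y)|\le\varepsilon+M|x-y|\quad\mbox{for } x,y\in\overline{B_r}.
$$
Then $|u(t,x)-u(t,y)|\le e^{4Ct}(\varepsilon+M|x-y|)$ for $0\le t\le T$ and $|x|,|y|<r-2Ct$.}

\pf Fix a small $\rho>0$ and write $\langle x\rangle=(|x|^2+\rho^2)^{1/2}$. Where the denominator is positive, put $\beta(t,x)=\rho/(r-2Ct-\langle x\rangle)$. Then $\beta_t\ge2C|\nabla_x\beta|$. We compare the functions
$$
w=u(t,x)-u(t,y),\qquad \psi=e^{4Ct}\bigl(\varepsilon+M\langle x-y\rangle+\beta(t,x)+\beta(t,y)\bigr).
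$$
We have $w<\psi$ for $t=0$, and $\psi\to\infty$ at the lateral boundary of its domain. Suppose that $w=\psi$ somewhere, and take such a point with the least $t$. At this point $w_t\ge\psi_t$, and the vectors $p=\nabla_xu(t,x)$ and $p'=\nabla_xu(t,y)$ equal $\nabla_x\psi$ and $-\nabla_y\psi$.

Put $\sigma=e^{4Ct}(|\nabla_x\beta(t,x)|+|\nabla_x\beta(t,y)|)$. Then $|p-p'|\le\sigma$ and $|p|\le e^{4Ct}M+\sigma$. Since $|x-y|\le1$ and $M\ge1$, we get $(1+|p|)|x-y|\le2\psi+\sigma$. Now (10) and (11) give
$$
w_t\le C(3\psi+2\sigma)<4C\psi+2C\sigma\le\psi_t,
$$
a contradiction. So $w<\psi$, and it remains to let $\rho\to0$.\fin

Condition (11) is preserved by translations and by reversal of time. So the lemma can be applied from any initial time and in either direction.

\medskip
{\bf Theorem 5.3.} {\it Assume (11). Then every solution of (10) of class $\mathcal D$ is continuous and is a viscosity solution.}

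\pf Let $E$ be the closure in $\Omega$ of the set of discontinuity points, and suppose that $E\ne\emptyset$. Take $O$ and $L$ from Lemma 2.4. We show that $u$ is continuous at every point of $E\cap O$. Then $u$ is continuous throughout $O$, which is a contradiction.

We may assume that the point is the origin. Fix a small $r>0$, and let $t$ be so close to $0$ that $2C|t|\le r/4$ and $[-|t|,|t|]\times\overline{B_r}\subseteq O$. By symmetry, let $t\ge0$. Denote by $t_1$ the largest $s\in[0,t]$ for which $\{s\}\times\overline{B_r}$ meets $E$. By (4),
$$
|u(t_1,x)-u(t_1,y)|\le4Lr\quad\mbox{for } x,y\in\overline{B_r}. \eqno(12)
$$

Suppose that $t_1<t$. Then $u$ is continuous on $(t_1,t]\times\overline{B_r}$. For every $\varepsilon>0$, the continuous function $u(t,\cdot)$ satisfies the hypothesis of Lemma 5.2 with some $M$. Applying the lemma backward from time $t$, we find that the functions $u(s,\cdot)$, $t_1<s\le t$, are equicontinuous on $\overline{B_{r/2}}$. They tend pointwise to $u(t_1,\cdot)$ as $s\to t_1$, so they tend to it uniformly. Thus the restriction of $u$ to $[t_1,t]\times\overline{B_{r/2}}$ is continuous.

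Now apply the lemma forward from time $t_1$, using (12). It gives
$$
|u(t,x)-u(t,0)|\le e^{4C|t|}(4Lr+|x|)\quad\mbox{for } |x|<r/4.
$$
If $t_1=t$, this inequality follows from (12) directly. Since $u(t,0)\to u(0,0)$, the upper limit of $|u-u(0,0)|$ at the origin is at most $4Lr$. Here $r$ is arbitrarily small.\fin

\sect{6. Hyperbolic systems and higher-order equations.}

Finally we consider the system
$$
Pu:=u_t+\sum_{j=1}^mA_j(t,x)\,u_{x_j}=f(t,x,u) \eqno(13)
$$
for $u:\Omega\to\R^N$. The matrices $A_j$ are real, symmetric and smooth. The function $f$ is continuous, and $|f(t,x,z)|\le C_0(1+|z|)$. Maxwell's evolution equations and the equations of linear acoustics have this form.

Our assertions are local, so we may assume that the $A_j$ are defined on $\R^{1+m}$ and are bounded together with their derivatives. We use the standard consequences of Friedrichs' mollifier lemma and the energy inequality [11], [12, Chapter 2]. Let $J\times B$ be a cylinder, and let $v$ and the distribution $Pv$ belong to $L^2(J\times B)$.

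\smallskip
(F1) After a change on a null set, $t\mapsto v(t)=v(t,\cdot)$ is a continuous mapping of $\overline J$ into $L^2_{loc}(B)$.

(F2) Suppose also that $|Pv|\le C_0(|v|+\kappa)$ with a constant $\kappa\ge0$. Then
$$
\|v(t)\|_{L^2(B(x,\,r-\Lambda|t-s|))}\le C_1\bigl(\|v(s)\|_{L^2(B(x,r))}+\kappa r^{1+m/2}\bigr)
$$
whenever $s,t\in\overline J$, $\overline{B(x,r)}\subseteq B$ and $\Lambda|t-s|<r\le1$. The constants $\Lambda\ge1$ and $C_1$ depend only on $P$ and $C_0$.
\smallskip

If $v$ is given on $\overline J\times B$ and is continuous in $t$ for every $x$, then no change is needed in (F1). Indeed, $v(t)$ agrees with the continuous representative for almost every $t$. It then agrees for every $t$, because a pointwise limit and an $L^2_{loc}$ limit coincide almost everywhere.

The next proof follows the category scheme of the Looman--Menchoff theorem [13, Chapter VI]. The energy inequality takes the place of the continuity assumption in that theorem.

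\medskip
{\bf Theorem 6.1.} {\it Let $u$ be of class $\mathcal D$ and satisfy (13) at every point of $\Omega$. Then $u\in L^2_{loc}(\Omega)$, and (13) holds in the sense of distributions.}

\pf The function $u$ is Borel, since it is separately continuous. Let $\Omega\setminus E$ be the largest open set on which the conclusion holds, and suppose that $E\ne\emptyset$. Take $O$ and $L$ from Lemma 2.4, and a cylinder $O'$ which meets $E$ and satisfies $\overline{O'}\subseteq O$. Extend $u|_{E\cap O}$ to a Lipschitz function $g$ on $\R^{1+m}$. We first prove that
$$
\int_{B(X,\rho)}|u-g|^2\le C\rho^{m+3} \eqno(14)
$$
for all $X\in E\cap O'$ and $\rho\le\rho_0$. Here $B(X,\rho)$ is a ball in $\R^{1+m}$, and $C$ and $\rho_0>0$ do not depend on $X$.

Move $X$ to the origin, and put $v=u-u(X)$ and $r=4\Lambda\rho$. Off $E$ we have $|Pv|\le C_0(|v|+\kappa)$, where $\kappa=1+\sup_{E\cap O}|u|$. Let $0\le t\le\rho$; negative $t$ are treated in the same way. Let $t_1$ be the largest $s\in[0,t]$ for which $\{s\}\times\overline{B_r}$ meets $E$. The two inequalities in (4) give
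$$
|v(t_1,y)|\le4Lr\quad\mbox{for } y\in B_r. \eqno(15)
$$

Suppose that $t_1<t$. For $s\in(t_1,t)$, the set $[s,t]\times\overline{B_r}$ lies in a cylinder whose closure is contained in $\Omega\setminus E$. So (F2), applied backward from time $t$, bounds $\|v(s)\|_{L^2(B_{3r/4})}$ independently of $s$. Hence $v$ and $Pv$ belong to $L^2((t_1,t)\times B_{3r/4})$. In this cylinder we apply (F1) and (F2) forward from time $t_1$, with radius $r/2$. Together with (15) they give
$$
\|v(t)\|_{L^2(B_{r/4})}\le C_1\bigl(\|v(t_1)\|_{L^2(B_{r/2})}+\kappa r^{1+m/2}\bigr)\le C'r^{1+m/2}.
$$
If $t_1=t$, the last bound follows from (15) directly. We square it and integrate over $|t|\le\rho$. Since $g$ is Lipschitz and $g(X)=u(X)$, we obtain (14). In particular, $u\in L^2_{loc}(O')$.

Now consider the distribution $T=Pu-f(\cdot,u)$ on $O'$. It acts on Lipschitz functions with compact support, and it vanishes off $E$. Fix $\phi\in C_c^\infty(O';\R^N)$ and let $d$ be the distance to $E$. Put $\chi_\rho=\theta(d/\rho)$, where $\theta$ is a fixed smooth function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. With $P^*$ denoting the formal adjoint, we have
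$$
\langle T,\phi\rangle=\langle T,\chi_\rho\phi\rangle=\int\bigl(Pg-f(\cdot,u)\bigr)\cdot\chi_\rho\phi+\int(u-g)\cdot P^*(\chi_\rho\phi). \eqno(16)
$$

As $\rho\to0$, the first integral tends to $\int_E(Pg-f(\cdot,u))\cdot\phi$. This is zero. Indeed, at almost every point of $E\cap O$ the function $g$ is differentiable, and by Fubini's theorem the point is a limit point of $E$ along each coordinate line. At such a point $g$ and $u$ have the same partial derivatives, so (13) gives $Pg=f(\cdot,u)$.

The second integral in (16) is bounded in absolute value by a constant multiple of
$$
\int_{\operatorname{supp}\phi\,\cap\{d\le3\rho\}}|u-g|+\frac1\rho\int_{N_\rho}|u-g|,\qquad N_\rho=\operatorname{supp}\phi\cap\{2\rho\le d\le3\rho\}.
$$
The first term tends to zero, since $u=g$ on $E\cap O$. For the second, take a maximal $2\rho$-separated subset of $N_\rho$, and let $k$ be the number of its points. The open balls of radius $\rho$ about these points are disjoint and lie in $O\cap\{0<d\le4\rho\}$. The measure of this set tends to zero, so $k\rho^{m+1}\to0$. For small $\rho$, the set $N_\rho$ is covered by $k$ balls of radius $5\rho$ with centers in $E\cap O'$. By (14) and the Cauchy--Schwarz inequality, the second term is $O(k\rho^{m+1})$, and so it tends to zero.

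Thus $T=0$ on $O'$. This contradicts $E\cap O'\ne\emptyset$.\fin

{\bf Corollary 6.2.} {\it Suppose in addition that $f$ is Lipschitz in $z$, uniformly in $(t,x)$. If two solutions of (13) of class $\mathcal D$ coincide on $\{t_0\}\times B\subseteq\Omega$, where $B$ is an open ball, then they coincide in a neighborhood of this set.}

\pf By Theorem 6.1, we may apply (F2) with $\kappa=0$ to their difference $v$. Near the given set it shows that $v(t)=0$ almost everywhere, for each $t$. Each function $v(t)$ is continuous.\fin

R e m a r k s . Let $m=1$. A smooth matrix with real simple eigenvalues is locally made diagonal by a smooth substitution $u=R(t,x)v$. So Theorem 6.1 and Corollary 6.2 hold for all separately differentiable solutions of linear strictly hyperbolic systems in the plane with smooth coefficients.

The same applies to a linear equation of order $k$ in the plane which has smooth coefficients and is strictly hyperbolic with respect to $t$. As in [3, Theorem 6.2], let the solution have all partial derivatives up to order $k$, and let them be independent of the order of differentiation. The derivatives of order less than $k$ then form a separately differentiable solution of a first-order system. Its matrix is the direct sum of a zero matrix and a companion matrix with real simple eigenvalues. Hence the solution is locally determined by its Cauchy data.

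Hyperbolicity cannot be dropped from Theorem 6.1. The classical function $\exp(-(t+ix)^{-4})$, extended by zero at the origin, is a separately differentiable solution of the Cauchy--Riemann system and is not locally integrable.

Theorems 4.2 and 5.1 need only the partial derivatives. For $m\ge2$, the proof of Theorem 5.3 also uses differentiability in the vector variable $x$. We do not know whether this is necessary.

\medskip
{\bf Question 6.3.} {\it Let $m\ge2$, and let $H$ be continuous and satisfy (11). Suppose that $u$ is a separately differentiable solution of (10) on $\R^{1+m}$ and that $u(0,\cdot)$ is continuous. Must $u$ be continuous?}

\vspace{0.5cm}

\begin{center}
{\LARGE References}
\end{center}

\begin{enumerate}

\item {\it R.~Baire,} Sur les fonctions de variables r\'eelles. -- Ann. Mat. Pura Appl. (3) {\bf 3} (1899), 1--123.

\item {\it P.R.~Chernoff, H.L.~Royden,} The equation $\partial f/\partial x=\partial f/\partial y$. -- Amer. Math. Monthly {\bf 82} (1975), 530--531.

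\item {\it V.K.~Maslyuchenko, V.V.~Mykhaylyuk,} Solving of partial differential equations under minimal conditions. -- Zh. Mat. Fiz. Anal. Geom. {\bf 4} (2008), 252--266; arXiv:1512.07759.

\item {\it T.~Banakh, V.~Mykhaylyuk,} Separately twice differentiable functions and the equation of string oscillation. -- arXiv:1104.5211 (2011).

\item {\it V.I.~Myronyk, V.V.~Mykhaylyuk,} First-order linear partial differential equations in the class of separately differentiable functions. -- Carpathian Math. Publ. {\bf 5} (2013) (in Ukrainian).

\item {\it S.~Kempisty,} Sur les fonctions quasicontinues. -- Fund. Math. {\bf 19} (1932), 184--197.

\item {\it J.-M.~Bony,} Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. -- Ann. Inst. Fourier {\bf 19} (1969), 277--304.

\item {\it H.~Brezis,} On a characterization of flow-invariant sets. -- Comm. Pure Appl. Math. {\bf 23} (1970), 261--263.

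\item {\it M.G.~Crandall, P.-L.~Lions,} Viscosity solutions of Hamilton--Jacobi equations. -- Trans. Amer. Math. Soc. {\bf 277} (1983), 1--42.

\item {\it A.~Haar,} Sur l'unicit\'e des solutions des \'equations aux d\'eriv\'ees partielles. -- C. R. Acad. Sci. Paris {\bf 187} (1928), 23--25.

\item {\it K.O.~Friedrichs,} Symmetric hyperbolic linear differential equations. -- Comm. Pure Appl. Math. {\bf 7} (1954), 345--392.

\item {\it S.~Benzoni-Gavage, D.~Serre,} Multi-dimensional Hyperbolic Partial Differential Equations. -- Oxford University Press, 2007.

\item {\it S.~Saks,} Theory of the Integral. -- Warszawa--Lw\'ow, 1937.

\end{enumerate}

\end{document}
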